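\documentclass[11pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathbb{V}}

\begin{document}
\title[Classifying free actions on handlebodies]{A short proof of the
classification of free actions on handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costa and McCullough classified the free actions of a finite group on
handlebodies, orientable or not, by Nielsen equivalence of generating vectors
with signs. We give a short proof of their theorem. Its main step, verified on
a single model with two balls, is that every basis of the fundamental group of
a handlebody comes from a handle decomposition. Nothing is needed about mapping
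class groups or about the structure of virtually free groups.
\end{abstract}

\maketitle

When a finite group $G$ acts freely on a $3$-dimensional handlebody, the loops
around the handles of the quotient determine a generating vector of $G$. For
orientation-preserving actions, the \emph{Nielsen equivalence} class of this
vector is a complete invariant. This follows from work of J.~Kalliongis and
A.~Miller \cite{KM}, and was stated and proven directly by D.~McCullough and
M.~Wanderley \cite[Theorem~2.3]{MW} (see also \cite[Lemma~4]{M}). A.~F.~Costa
and McCullough \cite[Theorem~4.1]{CM} classified all free actions, by giving
each generator a sign that records whether its handle is orientable. Theirs is
the only proof of the general theorem that we know of.

The obstacle in the general case is that not every automorphism of the
fundamental group of a nonorientable handlebody is induced by a homeomorphism.
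In \cite{CM} it is met by assembling $2^n$ model handlebodies of genus $n$,
constructing five kinds of ``uniform homeomorphisms'' of their union, and
showing that these account for all homeomorphisms between the models up to
isotopy. The last step rests on a generation theorem for mapping class groups
of compression bodies \cite[Theorem~7.2.3]{MM}. In addition, to see that the
quotient is a handlebody, each of \cite{CM,M,MW} uses the structure theorem for
virtually free groups \cite{KPS} and a theorem on $3$-manifolds with free
fundamental group \cite[Theorem~5.2]{Hempel}.

In this paper, we prove the full theorem without any of these. The idea is to
keep the handlebody fixed and change its handle decomposition, for then
orientability is no obstacle. After the preliminary sections~\ref{sec:defs}
and~\ref{sec:Nielsen}, we show in section~\ref{sec:bases} that every basis of
the fundamental group belongs to some decomposition. In
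section~\ref{sec:quotient}, we recognize the quotient using the Loop Theorem.
The classification, theorem~\ref{thm:main}, then follows from covering space
theory. Its invariant is defined using all bases at once, so no description of
the homeomorphisms between handlebodies is needed to see that it is well
defined.

Several of the ideas come from earlier work. The covering space argument is
that of \cite{MW} and \cite{CM}. The orientable case of
lemma~\ref{lem:bases} is noted in \cite[Section~2]{MW}, where it is deduced
from the realization of automorphisms by homeomorphisms; a version for spines,
using edge slides, is in \cite[Section~3]{I}. Our proof of that lemma thickens
the familiar description of a Whitehead automorphism as a change of maximal
tree in a graph \cite{Hoare,CV}. Cutting along disks, as in
section~\ref{sec:quotient}, is a classical technique, and in equivariant form
it underlies the theory of nonfree actions in~\cite{MMZ}.

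\section{Definitions and conventions}
\label{sec:defs}

As in \cite{CM}, all manifolds, maps and actions are piecewise-linear, or else
all are smooth. In the smooth case, corners are rounded as usual.

A \emph{handlebody} of genus $n$ is a $3$-manifold obtained from a $3$-ball by
attaching $n$ disjoint $1$-handles $D^2\times[0,1]$. It need not be orientable.
Its fundamental group is free of rank $n$, and its Euler characteristic is
$1-n$. Two balls joined by one $1$-handle form a ball, and hence so do finitely
many balls joined in the pattern of a tree. Choosing a maximal tree, we see that
any connected manifold built from finitely many balls and $1$-handles is a
handlebody.

Put $C_2=\{1,-1\}$. The \emph{orientation character}
$w\colon\pi_1(N)\to C_2$ of a manifold $N$ takes the value $-1$ exactly on the
loops that reverse local orientation. It is preserved by homeomorphisms and by
change of basepoint. Paths are multiplied from left to right.

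Throughout, $G$ is a finite group. Free actions $\Phi\colon G\to\Homeo(V)$ and
$\Phi'\colon G\to\Homeo(V')$ are \emph{equivalent} if there is a
$G$-equivariant homeomorphism from $V$ to $V'$. They are \emph{weakly
equivalent} if $\Phi'$ is equivalent to $\Phi\circ\alpha^{-1}$ for some
$\alpha\in\Aut(G)$.

We will use three textbook theorems of geometric topology.

\smallskip
\noindent\emph{The Disk Theorem} (\cite[Chapter~3]{RS},
\cite[Section~8.3]{Hirsch}). Let $f_1,\ldots,f_k$ and $f_1',\ldots,f_k'$ be two
families of disjoint imbeddings $D^2\to S^2$, where $f_j$ preserves orientation
exactly when $f_j'$ does. Then some homeomorphism $h$ of $S^2$, isotopic to the
identity, satisfies $hf_j=f_j'$ for all $j$. (Apply the usual statement for one
disk repeatedly, in the complement of the disks already matched.)

\smallskip
\noindent\emph{Alexander's Theorem} (\cite{Alexander},
\cite[Theorem~1.1]{Hatcher}). Every $2$-sphere imbedded in a $3$-ball bounds a
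$3$-ball in it.

\smallskip
\noindent\emph{The Loop Theorem} (\cite[Theorem~4.2]{Hempel}). If $F$ is a
boundary component of a $3$-manifold $M$, orientable or not, and
$\pi_1(F)\to\pi_1(M)$ is not injective, then $M$ contains a properly imbedded
disk whose boundary is a noncontractible loop in~$F$.

\section{Nielsen equivalence}
\label{sec:Nielsen}

Fix $n\geq1$, and let $F_n$ be the free group on $x_1,\ldots,x_n$. Write $\G_n$
for the set of $n$-tuples that generate $G$, and put $\V_n=C_2^n$. An element
$(g,v)$ of $\G_n\times\V_n$ amounts to a pair of homomorphisms
$\gamma\colon F_n\to G$ and $\omega\colon F_n\to C_2$ with $\gamma$ surjective,
by the rules $\gamma(x_i)=g_i$ and $\omega(x_i)=v_i$. Following \cite{CM}, we
let $\Aut(F_n)\times\Aut(G)$ act on $\G_n\times\V_n$ by
\[
(\phi,\alpha)\cdot(\gamma,\omega)=(\alpha\gamma\phi^{-1},\,\omega\phi^{-1}),
\]
and we identify $\Aut(F_n)$ with the first factor.

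Bases of free groups will always be ordered. By a theorem of Nielsen
\cite{Nielsen}, any basis $(y_1,\ldots,y_n)$ can be carried to any other by a
finite sequence of the following moves:
\begin{enumerate}
\item permute the entries,
\item invert one entry,
\item replace $y_1$ by $y_1y_2$ (when $n\geq2$).
\end{enumerate}
Thus the $\Aut(F_n)$-orbits in $\G_n\times\V_n$ are the classes obtained by
applying these moves to $g$ and $v$ simultaneously.

\section{Standard bases}
\label{sec:bases}

Let $N$ be a handlebody with an interior basepoint $*$. Express $N$ as a ball
$B$, with $*\in\Int B$, together with $1$-handles $H_1,\ldots,H_n$. Let $y_i$ be
the class of a loop that crosses $H_i$ once, from $D^2\times\{0\}$ to
$D^2\times\{1\}$, and otherwise stays in $B$. A basis $(y_1,\ldots,y_n)$ of
$\pi_1(N,*)$ is \emph{standard} if it arises in this way from some
decomposition. Its \emph{signs} are $w(y_1),\ldots,w(y_n)$. Reattaching one end
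of $H_i$ with a reflection of $D^2$ changes the $i^{th}$ sign and no other, so
every vector of signs occurs for some handlebody.

\begin{lemma}
\label{lem:signs}
If standard bases $(y_i)$ of $\pi_1(N,*)$ and $(y_i')$ of $\pi_1(N',*')$ have
the same signs, then there is a homeomorphism $h\colon(N,*)\to(N',*')$ with
$h_\#(y_i)=y_i'$ for all~$i$.
\end{lemma}

\begin{proof}
Identify the two balls with one oriented ball, so that the basepoints agree.
Reflecting the $D^2$-coordinate of a handle if necessary, we may assume that
each end $D^2\times\{0\}$ is attached by an orientation-preserving imbedding of
$D^2$. The imbedding at the other end then reverses orientation exactly when
the sign of the handle is $1$. By the Disk Theorem, an isotopy of the boundary
sphere carries the $2n$ attaching maps of $N$ to those of $N'$. Use this isotopy
on a collar of the sphere, and the identity on the rest of the ball and on the
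handles, to define~$h$.
\end{proof}

\begin{lemma}
\label{lem:bases}
If $*$ is interior to the ball of a decomposition of $N$, then every basis of
$\pi_1(N,*)$ is standard.
\end{lemma}

\begin{proof}
It suffices to show that Nielsen's moves take a standard basis
$(y_1,\ldots,y_n)$ to a standard basis. For moves (1) and (2), renumber the
handles or reverse the direction of one of them.

For move (3), build a handlebody $T$ from two balls $B_0$ and $B_1$, three
handles $a$, $b$, $c$ running from $B_0$ to $B_1$, and handles
$d_3,\ldots,d_n$ with both ends on $B_0$. Base $T$ at the center of $B_0$, and
let the name of each handle also denote the path across it from center to
center. Each of $B_0\cup c\cup B_1$ and $B_0\cup b\cup B_1$ is a ball, to which
the other $n$ handles are attached. These two decompositions show that
\[
(ac^{-1},\,cb^{-1},\,d_3,\ldots,d_n)\qquad\text{and}\qquad
(ab^{-1},\,cb^{-1},\,d_3,\ldots,d_n)
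\]
are both standard, however the handles are attached. Attach
$a,b,d_3,\ldots,d_n$ so that the first basis has the same signs as
$(y_1,\ldots,y_n)$. By lemma~\ref{lem:signs}, a homeomorphism $T\to N$ carries
it to $(y_1,\ldots,y_n)$. Since $ab^{-1}=(ac^{-1})(cb^{-1})$, this homeomorphism
carries the second basis to $(y_1y_2,y_2,\ldots,y_n)$, which is therefore
standard.
\end{proof}

\section{The quotient of an action}
\label{sec:quotient}

The next fact is well known. We prove it directly, so as to avoid the results
of \cite{KPS} and \cite[Chapter~5]{Hempel} from which it is deduced in~\cite{CM}.

\begin{proposition}
\label{prop:quotient}
If $G$ acts freely on a handlebody $V$, then $N=V/G$ is a handlebody.
\end{proposition}

\begin{proof}
Starting with $N$, repeatedly cut along a properly imbedded disk whose boundary
is noncontractible in the boundary of the current manifold. Each cut removes a
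$1$-handle and leaves two disks, its \emph{scars}, in the boundary. By isotopy,
we keep later cuts off the earlier scars. For a boundary component $F$, put
$k(F)=2-\chi(F)\geq0$. A cut either lowers one of these numbers by $2$, or
splits it into two positive summands. So $\sum k(F)^2$ decreases, and the
process stops. It is enough to show that each remaining piece $M$ is a ball.

Let $F$ be a component of $\partial M$. The homomorphisms
$\pi_1(F)\to\pi_1(M)\to\pi_1(N)$ are injective, the first by the Loop Theorem
and the second by van Kampen's theorem. Since the free group $\pi_1(V)$ has
finite index in $\pi_1(N)$, some finite cover of $F$ is a closed surface with
free fundamental group, that is, a sphere. Let $X$ be the universal cover of
$N$, and let $\widetilde M$ be a component of the preimage of $M$. A component
$S$ of $\partial\widetilde M$ lying over $F$ is simply connected, by the same
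injectivity, and so is a sphere.

As $X$ is also the universal cover of $V$, it consists of balls joined by
handles in the pattern of a tree. Hence each compact subset of $X$ lies in a
ball, and by Alexander's Theorem $S$ bounds a ball $B\subset X$. We claim that
$B=\widetilde M$. The open ball $\Int B$ is a component of $X-S$ and misses
$\partial X$. Every component of $\partial\widetilde M$ meets $\partial X$,
since the scars are disjoint disks, so none of these components meets $\Int B$.
Thus $\Int B$, like $\Int\widetilde M$, is a component of
$X-\partial\widetilde M$. The two intersect, because $\widetilde M$ is a
neighborhood in $X$ of any point of $S$ that does not lie over a scar. So they
are equal, and the claim follows by taking closures.

By Brouwer's fixed point theorem, the universal covering $B\to M$ has no
nontrivial covering transformation. Therefore $M$ is a ball.
\end{proof}

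\section{The classification of actions}
\label{sec:classification}

Let $\Phi$ be a free action of $G$ on a handlebody $V$ of genus $1+|G|(n-1)$.
By proposition~\ref{prop:quotient}, $N=V/G$ is a handlebody, and its genus is
$n$ since $\chi(V)=|G|\,\chi(N)$. Choose $p\in V$, with image $*\in N$. There
is a surjective homomorphism $\rho\colon\pi_1(N,*)\to G$, defined by requiring
that the lift of a loop $y$ starting at $p$ end at $\rho(y)p$. Put
\[
I(\Phi)=\{\,(\rho\theta,w\theta)\mid
\theta\colon F_n\to\pi_1(N,*)\text{ is an isomorphism}\,\}.
\]
In other words, $I(\Phi)$ lists the values of $\rho$ and $w$ on all bases of
$\pi_1(N,*)$. It is exactly one $\Aut(F_n)$-orbit in $\G_n\times\V_n$, since
$\Aut(F_n)$ permutes the isomorphisms $\theta$ transitively. It does not depend
on $p$, since a path in $V$ from $p$ to another point projects to a path whose
change-of-basepoint isomorphism respects both $\rho$ and~$w$.

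The pair $(g,v)$ assigned to $\Phi$ in \cite{CM} consists of the values of
$\rho$ and $w$ on one particular basis, obtained by identifying $N$ with a
model handlebody. Its orbit is therefore $I(\Phi)$, and the following is
theorem~4.1 of~\cite{CM}.

\begin{theorem}
\label{thm:main}
The assignment $\Phi\mapsto I(\Phi)$ induces a bijection from the equivalence
classes of free $G$-actions on handlebodies of genus $1+|G|(n-1)$, orientable
or not, to the $\Aut(F_n)$-orbits in $\G_n\times\V_n$. It also induces a
bijection from the weak equivalence classes to the
$\Aut(F_n)\times\Aut(G)$-orbits.
\end{theorem}

\begin{proof}
An equivariant homeomorphism descends to a homeomorphism of the quotients which,
for corresponding basepoints, respects $\rho$ and $w$. So $I(\Phi)$ depends only
on the equivalence class of~$\Phi$.

Given $(g,v)\in\G_n\times\V_n$, take a handlebody $N$ having a standard basis
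$(y_i)$ with signs $v_i$, and define $\rho\colon\pi_1(N,*)\to G$ by
$\rho(y_i)=g_i$. The connected cover corresponding to $\ker\rho$ is built from
$|G|$ balls and $n|G|$ handles, so it is a handlebody of genus $1+|G|(n-1)$. The
group $G\cong\pi_1(N,*)/\ker\rho$ acts freely on it by covering transformations,
and the invariant of this action contains $(g,v)$. This proves surjectivity.

Suppose now that $I(\Phi)=I(\Phi')$, and use primes for the objects belonging
to $\Phi'$. Choose $p$ and $p'$ so that $*$ and $*'$ are interior to the balls
of decompositions of $N$ and $N'$. By the definition of $I$, there are bases
$(y_i)$ of $\pi_1(N,*)$ and $(y_i')$ of $\pi_1(N',*')$ with
\[
\rho(y_i)=\rho'(y_i')\quad\text{and}\quad w(y_i)=w'(y_i')
\quad\text{for all }i.
\]
Both bases are standard by lemma~\ref{lem:bases}, so lemma~\ref{lem:signs} gives
a homeomorphism $h\colon(N,*)\to(N',*')$ with $h_\#(y_i)=y_i'$. Then
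$\rho'h_\#=\rho$, so $h$ lifts to a homeomorphism
$\widetilde h\colon(V,p)\to(V',p')$. Lifting a loop $y$ shows that
\[
\widetilde h(\rho(y)p)=\rho'(h_\#(y))p'=\rho(y)p'.
\]
Hence, for each $s\in G$, the maps $\widetilde h\circ\Phi(s)$ and
$\Phi'(s)\circ\widetilde h$ are lifts of $h$ that agree at $p$, and so they are
equal. Thus $\Phi$ and $\Phi'$ are equivalent, which proves injectivity.

Finally, replacing $\Phi$ by $\Phi\circ\alpha^{-1}$ leaves $N$ and $w$ unchanged
and replaces $\rho$ by $\alpha\rho$. So the bijection just established is
$\Aut(G)$-equivariant, and passing to $\Aut(G)$-orbits gives the statement for
weak equivalence.
\end{proof}

\end{document}
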